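\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[One-forms and variation of birational types]{Nowhere vanishing holomorphic one-forms and variation of birational types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
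The structure theory of varieties with a nowhere vanishing holomorphic 1-form rests on birational isotriviality. In the basic case, a theorem of Viehweg and Zuo says that a smooth projective family over an elliptic curve is birationally isotrivial if its fibres have good minimal models. We show that this fails for uniruled fibres. Over every elliptic curve we construct a smooth projective family of fourfolds in which each stable birational type occurs only finitely often. More generally, every abelian variety isogenous to a product of elliptic curves is the base of a smooth projective family of maximal birational variation.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. By a theorem of Popa and Schnell \cite{PS14}, a smooth projective variety with a nowhere vanishing holomorphic 1-form is not of general type. Hao \cite{Hao} proved that in Kodaira codimension one such a variety birationally splits off an elliptic curve, after a quasi-\'etale covering of a minimal model. Through the work of Chen--Church--Hao \cite{CCH}, Church \cite{Ch} and Hao--Wang--Zhang \cite{HWZ}, there is now a structure theorem for all varieties with a good minimal model. Such a variety with a nowhere vanishing 1-form is birational to a diagonal quotient
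\begin{equation}\label{eq:diagonal}
(Z\times A)/G,
\end{equation}
where $A$ is an abelian variety of positive dimension on which the finite group $G$ acts by translations. See \cite{HS21} for threefolds and \cite{Pi} for K\"ahler manifolds.

The basic source of 1-forms without zeros is a smooth morphism to an abelian variety, and there the corresponding statement is birational isotriviality. Viehweg and Zuo \cite{VZ01} showed that a smooth projective family over an elliptic curve is birationally isotrivial if the general fibre has a good minimal model. Under the same hypothesis, a smooth family of maximal variation over a projective manifold has a base of general type \cite{PS17}.

These results leave out uniruled fibres. For those, the isomorphism type can vary for a trivial reason: one may blow up moving points. This does not affect the birational type. In relative dimension at most two, birational isotriviality over an elliptic curve holds in every Kodaira dimension. This follows from \cite{OV01}, together with the fact that the birational type of a ruled surface is determined by its polarized $H^1$. It is thus natural to ask whether birational isotriviality always holds. Our main result is that it does not, even stably.

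\begin{theorem}\label{thm:A}
Let $E$ be any elliptic curve. There is a smooth projective fivefold $X$ and a smooth morphism $f\colon X\to E$ with connected fibres such that every fibre of $f$ is stably birational to only finitely many other fibres.
\end{theorem}

To our knowledge, this is the first smooth projective family over an abelian variety that is not birationally isotrivial. Theorem \ref{thm:A} is the case $g=1$ of the next result, which shows that Viehweg hyperbolicity, with variation measured birationally, fails for uniruled fibres over bases of every dimension.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:B}
Let $A$ be an abelian variety isogenous to a product of $g$ elliptic curves. There is a smooth projective morphism $f\colon X\to A$ with connected fibres of dimension $4g$ such that every fibre is stably birational to only finitely many other fibres. In particular, $f$ has maximal birational variation.
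\end{theorem}

The construction also shows that, for uniruled varieties, even a smooth morphism to an elliptic curve does not lead to the structure \eqref{eq:diagonal}.

\begin{corollary}\label{cor:C}
There is a smooth projective fourfold with a smooth morphism to an elliptic curve that is not stably birational to any variety of the form \eqref{eq:diagonal}.
\end{corollary}

The fibres in Theorem \ref{thm:A} are fibrations in del Pezzo surfaces of degree six over a fixed surface $B=C\times E$. Such a fibration determines a double cover and a triple cover of $B$. We translate one cover relative to the other. The branch curves then move against each other, but the two covers account for singularities at \emph{different points} of the del Pezzo surfaces, so the fourfold stays smooth. We twist the fibration by $6$-torsion translations, so that each cover carries a nonzero Brauer class. This makes both covers, and hence their relative position, stable birational invariants.

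Several ingredients come from earlier work. Del Pezzo surfaces through a fixed elliptic curve were studied by Looijenga, M\'erindol and Friedman--Morgan \cite{Lo76,Me82,FM02}. The two covers and two Brauer classes of a sextic del Pezzo surface are due to Blunk \cite{Bl10}, and their birational significance was studied by Auel and Bernardara \cite{AB18}. The curves in Lemma \ref{lem:curves} come from the gluing construction of Frey and Kani \cite{FK91}. Degenerations in two directions with disjoint critical loci occur in a blow-up example of Schreieder and Yang \cite{SY}, which is birational to a product. Twisting by translations of order six is used for a different purpose in \cite{CKSW}.

We do not know whether Theorem \ref{thm:A} has an analogue over $\PP^1$, over a simple abelian variety of dimension at least two, with rationally connected fibres, or in relative dimension three.

\section{Preliminaries and Main Tools}

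\subsection{The Amitsur group}
Let $S$ be a smooth projective geometrically integral variety over a field $k$ of characteristic zero. Its \emph{Amitsur group} is
\[
\Am(S)=\ker\bigl(\Br k\to \Br k(S)\bigr).
\]
It is a stable birational invariant of $S$ over $k$, since Brauer groups inject under purely transcendental extensions. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
0\to \Pic S\to (\Pic S_{\bar k})^{\Gal(\bar k/k)}\to \Am(S)\to 0 .
\end{equation}

Let $S$ be a del Pezzo surface of degree six, and let $h,e_1,e_2,e_3$ be a standard basis of $\Pic S_{\bar k}$. There are two \emph{blow-down classes}, $h$ and $h'=2h-e_1-e_2-e_3$, and three \emph{conic classes} $h-e_i$ (see \cite[Chapter 8]{Do12}). The Galois actions on these two sets define \'etale $k$-algebras $k_2$ and $k_3$ of degrees $2$ and $3$.

\begin{lemma}\label{lem:amitsur}
Assume that $k_2$ and $k_3$ are fields. Let $n\in\{2,3\}$, and let $k'/k$ be an extension of degree $n$ that is not isomorphic to $k_n$. Then $\Am(S_{k'})=0$.
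\end{lemma}

\begin{proof}
Neither $k_2$ nor $k_3$ embeds in $k'$. As their degrees are at most three, both $k_2\otimes k'$ and $k_3\otimes k'$ are fields. So the Galois group of $k'$ is transitive on the blow-down classes and on the conic classes. The space $\Pic S_{\bar k}\otimes\Q$ is the direct sum of $\Q K_S$, of $\Q(h-h')$, and of the span of the differences of conic classes. The last two summands have no invariants. Since $K_S$ is primitive, the invariant lattice is $\Z K_S$. Now apply \eqref{eq:HS}.
\end{proof}

\subsection{Divisors on elliptic curves}
Let $F$ be an elliptic curve with origin $o$. A line bundle on $F$ is determined by its degree and its \emph{sum}, the sum in $F$ of the points of a corresponding divisor. For a divisor $D$ and $a\in F$, we write $D+a$ for the translate of $D$ by $a$. For $n=2,3$ put
\[
P_n=|n\cdot o|\simeq\PP^{n-1},\qquad \cD_n=\{(p,D)\in F\times P_n\mid p\in D\}.
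\]
The variety $\cD_n$ is smooth and is a cover of degree $n$ of $P_n$. In particular, $\cD_2=F$ and $P_2=F/\pm1$. The group $F[n]$ acts on $P_n$ and $\cD_n$ by translation. We let $g\in F[6]$ act through its $n$-primary part, which is $3g$ for $n=2$ and $4g$ for $n=3$.

A \emph{ramification covector} is a nonzero $\xi\in T^*_DP_n$ whose pull-back to $\cD_n$ vanishes at some point over $D$.

\begin{lemma}\label{lem:curves}
Let $E$ be an elliptic curve not isogenous to $F$, and let $n\in\{2,3\}$. There is an isomorphism $\theta_n\colon E[n]\to F[n]$ and a $\theta_n$-equivariant morphism $\lambda_n\colon E\to P_n$ with the following properties.
\begin{enumerate}
\item The curve $\Gamma_n=E\times_{P_n}\cD_n\subset E\times F$ is smooth and connected. Its projections to $E$ and to $F$ are ramified covers of degree $n$.
\item For $x\in E$ and any ramification covector $\xi$ at $\lambda_n(x)$, the pull-back $\lambda_n^*\xi$ is nonzero at $x$.
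\end{enumerate}
\end{lemma}

\begin{proof}
Consider the faithful actions of $E[n]$ on $|n\cdot o_E|^\vee$ and of $F[n]$ on $P_n$. In suitable coordinates, both are generated by the cyclic shift and by $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta=e^{2\pi i/n}$. We can therefore identify the two groups and the two projective spaces compatibly. This gives $\theta_n$, and we let $\lambda_n$ be the morphism defined by $|n\cdot o_E|$.

The divisor $\Gamma_n$ has class $\cO(n\cdot o_E)\boxtimes\cO(n\cdot o)$. So it is ample, hence connected, and $\Gamma_n^2=2n^2$. It contains no curve $\{x\}\times F$. It contains no curve $E\times\{p\}$ either, because $\lambda_n(E)$ spans $P_n$. Thus both projections are finite of degree $n$.

The graph of $\theta_n$ is a subgroup of order $n^2$ that preserves $\Gamma_n$. Hence $\Gamma_n$ descends to a divisor $\Theta$ on the quotient abelian surface, with $\Theta^2=2$. Every component of $\Theta$ dominates both $E/E[n]$ and $F/F[n]$, which are not isogenous. So it has geometric genus at least $2$, and therefore self-intersection at least $2$. It follows that $\Theta$ is reduced and irreducible, with geometric and arithmetic genus $2$. Thus $\Theta$ and its \'etale cover $\Gamma_n$ are smooth of genus at least $2$, which proves (1).

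If (2) failed, the fibre product $\Gamma_n$ would have a tangent space of dimension at least two.
\end{proof}

\subsection{Automorphisms preserving a divisor}

\begin{lemma}\label{lem:finite}
Let $M$ be a point or a product of smooth projective curves of genus at least two. Let $(q_1,\dots,q_g)\colon A\to E_1\times\dots\times E_g$ be an isogeny to a product of elliptic curves. Given morphisms $\varphi_i\colon M\to E_i$ and nonempty finite sets $\Sigma_i\subset E_i$, put
\[
\Delta=\bigcup_i\{(c,x)\in M\times A\mid q_i(x)+\varphi_i(c)\in\Sigma_i\}.
\]
Then only finitely many automorphisms of $M\times A$ preserve $\Delta$.
\end{lemma}

\begin{proof}
Every morphism $A\to M$ is constant. So every automorphism has the form
\[
(c,x)\mapsto(\sigma_0(c),\,\varepsilon(x)+\psi(c)),
\]
where $\sigma_0$ is an automorphism of $M$, $\varepsilon$ is a group automorphism of $A$, and $\psi\colon M\to A$ is a morphism. There are finitely many $\sigma_0$. If $\Delta$ is preserved, then $\varepsilon$ permutes the identity components of the groups $\ker q_i$. There are finitely many such $\varepsilon$, since an elliptic curve has finitely many group automorphisms.

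It remains to treat the subgroup where $\sigma_0$ and $\varepsilon$ are trivial. There, translation by $q_i(\psi(c))$ preserves $\Sigma_i$ for all $i$ and $c$. Hence $\psi$ is constant, with value in a fixed finite set.
\end{proof}

\subsection{Sextic del Pezzo surfaces through an elliptic curve}
The family below is a version of the classical one \cite{Lo76,Me82,FM02}. We need the group action and, above all, property (4), so we give the construction in full.

\begin{theorem}\label{thm:family}
There is a smooth projective fivefold $\cS$ with an action of $F[6]$ and a flat equivariant morphism $q\colon\cS\to P_2\times P_3$ with the following properties.
\begin{enumerate}
\item The fibres are del Pezzo surfaces of degree six with at most Du Val singularities. The fibre over $(D_2,D_3)$ is smooth if $D_2$ and $D_3$ are reduced.
\item $\cS$ contains $F\times P_2\times P_3$ as an invariant, fibrewise anticanonical divisor, and $g\in F[6]$ acts on the factor $F$ as translation by $g$.
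\item Where $D_2$ and $D_3$ are reduced, $\cD_2$ parametrizes the blow-down classes and $\cD_3$ parametrizes the conic classes, equivariantly. The class attached to $p\in D_n$ restricts on $F$ to the line bundle of degree $5-n$ and sum $(-1)^np$.
\item Let $y\in\cS$ and let $\xi\in T^*_{q(y)}(P_2\times P_3)$ be nonzero with $q^*\xi=0$ at $y$. Then $\xi$ is a ramification covector pulled back from one of the two factors.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: blowing up three points.}
Let $L_a$ be the line bundle of degree $3$ and sum $a\in F$. The sum map $\operatorname{Sym}^3F\to F$ is a $\PP^2$-bundle with fibres $|L_a|$. Let $\Pi\to F$ be the dual bundle. Each plane $\Pi_a=|L_a|^\vee$ contains $F$ as a cubic curve. Translation by $g\in F$ acts on $\Pi$. It maps $\Pi_a$ to $\Pi_{a+3g}$ and restricts to translation by $g$ on the cubic.

Let $Z\subset\Pi\times P_3$ be the subscheme whose fibre over $(a,D)\in F\times P_3$ is $D+a\subset F\subset\Pi_a$. It is isomorphic to $F\times\cD_3$, hence smooth. It is invariant under $F[6]$, since $(D+4g)+(a+3g)=(D+a)+g$. Let $\wt Y\to F\times P_3$ be the blow-up of $\Pi\times P_3$ along $Z$.

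Near a point of $Z$, choose fibre coordinates $x_1,x_2$ on $\Pi$ such that the cubic is $\{x_2=0\}$ and the restriction of $x_1$ to it is a fixed local coordinate of $F$ evaluated at $p-a$. Then
\[
Z=\{x_2=b(x_1,D)=0\},
\]
where $b$ is a local equation of $\cD_3$. Note that $b$ does not depend on $a$. One chart of the blow-up is $x_2=sb$. It is smooth over the base and contains the strict transform $\{s=0\}$ of the cubic, which we still call $F$. The other chart is
\begin{equation}\label{eq:chart}
b(x_1,D)=s'x_2 .
\end{equation}
Thus $\wt Y$ is flat over $F\times P_3$. Its fibre $\wt Y_{a,D}$ has an $A_{j-1}$-singularity for each point of multiplicity $j\geq2$ in $D$, given by $s'=x_2=b=\partial b/\partial x_1=0$, and no other singularities. At such a point, the covectors of the base that pull back to zero are the multiples of the differential $d_Db$ of $b$ in the variable $D$. This is a ramification covector of $P_3$.

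\smallskip
\emph{Step 2: the anticanonical model.}
On $\wt Y_{a,D}$ the curve $F$ is anticanonical and has self-intersection $6$. So the minimal resolution is a weak del Pezzo surface. Its $(-2)$-curves have classes $e_i-e_j$ or $h-e$, where $e=e_1+e_2+e_3$. Those of the first kind are already contracted on $\wt Y_{a,D}$.

The class $h-e$ restricts on $F$ to the line bundle of degree zero and sum $-2a$. It is effective exactly when $2a=0$, and it is then represented by the strict transform $\ell$ of the line cutting out $D+a$. The curve $\ell$ is disjoint from $F$.

It is also disjoint from the singular points of $\wt Y_{a,D}$. Indeed, the line has a local equation $\alpha b+\beta x_2$ with $\alpha$ a unit. At a multiple point of the divisor, $\beta$ is a unit as well, because the line is smooth. So $\ell=\{\alpha s'+\beta=0\}$ misses $s'=0$ there.

By Kawamata--Viehweg vanishing and the base point free theorem \cite{KM98}, the relative anticanonical model $Y\to F\times P_3$ of $\wt Y$ exists, is flat, and commutes with base change. The morphism $\wt Y\to Y$ contracts each curve $\ell$ to an $A_1$-point of its fibre, which we call the \emph{node}, and is an isomorphism elsewhere. The variety $Y$ is normal, and $F[6]$ acts on it.

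We claim that, for fixed $D$, the threefold $Y|_{F\times\{D\}}$ has an ordinary double point at each node. The normal bundle of $\ell$ in $\wt Y|_{F\times\{D\}}$ is an extension of $\cO$ by $\cO(-2)$. If it were split, $\ell$ would deform to first order with $a$. The deformed curve would be disjoint from $F$, and of class $h-e$ since $H^1(\cO)=0$ on the fibre. Hence $(h-e)|_F$ would be trivial to first order. This is false, because $a\mapsto-2a$ is \'etale. So the normal bundle is $\cO(-1)^{\oplus2}$, and the contraction of such a curve is an ordinary double point (see \cite[\S5]{Re83}).

\smallskip
\emph{Step 3: the Cremona involution.}
The conics in $\Pi_a$ through $D+a$ cut out on $F$ the complete residual system $|L_{-a}|$. They define a rational map $\Pi_a\dashrightarrow\Pi_{-a}$ that restricts to the identity on $F$. It is dominant, since its image is unirational and contains $F$. Together these maps give a rational map $\iota\colon Y\dashrightarrow Y$ over $(a,D)\mapsto(-a,D)$, defined at the generic point of every fibre.

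Suppose that $2a\neq0$ and that $D$ consists of distinct points $d_1,d_2,d_3$. Then the map is a standard quadratic transformation. The line through $d_j+a$ and $d_k+a$ meets $F$ again in $d_i-a$, where $\{i,j,k\}=\{1,2,3\}$. So the base points of the inverse map are the points of $D-a$. Thus $\iota$ is an isomorphism on these fibres. It interchanges $h$ and $h'$ and preserves each class $h-e_i$. A linear automorphism of the plane that fixes $F$ pointwise is the identity. It follows that $\iota^2=1$ and that $\iota$ commutes with $F[6]$.

The fibres of $Y$ are irreducible, $\iota$ is birational on each of them, and it is an isomorphism over a dense open subset of the base. Hence $\iota$ is an isomorphism in codimension one. As $-K_Y$ is relatively ample, $\iota$ is an automorphism of $Y$.

If $2a=0$, every conic through $D+a$ contains the line through $D+a$. The map $\Pi_a\dashrightarrow\Pi_a$ is then linear, and so it is the identity. Thus $\iota$ fixes these fibres pointwise.

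\smallskip
\emph{Step 4: the quotient.}
Put $\cS=Y/\iota$, with the induced morphism $q$ to $(F/\pm1)\times P_3=P_2\times P_3$. Near a $2$-torsion point of $F$, take an odd local coordinate $\tau$, so that $u=\tau^2$ is a coordinate on $P_2$. An $\iota$-anti-invariant function on $Y$ vanishes on the reduced divisor $\{\tau=0\}$. Therefore $\cO_Y=\cO_\cS\oplus\tau\cO_\cS$ locally, and
\[
Y=\cS\times_{P_2}F .
\]
So $q$ is flat and has the same fibres as $Y$. Properties (1), (2) and (3) follow. For (3), note that $h|_F=L_a$, and that $(h-e_i)|_F$ has sum $a-(d_i+a)=-d_i$.

Away from the nodes, $Y$ is smooth by \eqref{eq:chart}. So $\cS$ is smooth there, because $Y\to\cS$ is faithfully flat. Near a node, $q$ is a deformation of an $A_1$-singularity that is singular exactly over $\{u=0\}$. So it has the analytic form $z_1z_2+z_3^2=u^j$. The claim in Step 2 gives $j=1$. Thus $\cS$ is smooth at the node, and only multiples of $du$ pull back to zero there. These are ramification covectors of $P_2$.

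It remains to check (4) at a singular point $y$ of a fibre that comes from \eqref{eq:chart}. If $2a\neq0$, then $F\to P_2$ is \'etale at $a$, and Step 1 applies. Let $2a=0$. Keep $D$ fixed and let $a$ vary. Since \eqref{eq:chart} does not involve $a$, each nearby fibre has exactly one singular point near $y$, and these points form a local section of $Y$. The section is $\iota$-equivariant, so it descends to a local section of $q$ over $P_2\times\{D\}$ through $y$. Hence a covector $\xi$ with $q^*\xi=0$ at $y$ has no $du$-component. Pulling back to $Y$ shows that $\xi$ is a multiple of $d_Db$.
\end{proof}

\section{Proofs of the Main Theorems}

Fix an elliptic curve $E$, and an elliptic curve $F$ that is not isogenous to it. Take $\cS$ from Theorem \ref{thm:family} and $\theta_n,\lambda_n,\Gamma_n$ from Lemma \ref{lem:curves}. The group $G=E[6]$ acts on $\cS$ through the isomorphism $\theta=(\theta_2,\theta_3)\colon G\to F[6]$. Let it act on $E\times E$ by $\gamma(w,x)=(w+\gamma,x)$, and put
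\[
\mu_2(w,x)=x+3w,\qquad \mu_3(w,x)=x+4w .
\]
The morphism $(\lambda_2\mu_2,\lambda_3\mu_3)\colon E\times E\to P_2\times P_3$ is $G$-equivariant. We define the projective variety
\[
W=\bigl((E\times E)\times_{P_2\times P_3}\cS\bigr)/G .
\]
The action of $G$ is free. So $W$ is a flat family of del Pezzo surfaces over $(E\times E)/G=E\times E$, on which we use the coordinates $(z,x)$ with $z=6w$. Let $\pi\colon W\to E$ be the morphism given by $z$.

\begin{lemma}\label{lem:smooth}
The morphism $\pi\colon W\to E$ is smooth, with connected fibres of dimension three.
\end{lemma}

\begin{proof}
It is flat with connected three-dimensional fibres. The fibre over $6w$ is the fibre product of $q$ with
\[
\nu\colon E\to P_2\times P_3,\qquad x\mapsto\bigl(\lambda_2(x+3w),\lambda_3(x+4w)\bigr).
\]
Let $\nu(x)=q(y)$, and let $\xi$ be a nonzero covector at this point with $q^*\xi=0$ at $y$. By Theorem \ref{thm:family}(4), it is a ramification covector from a single factor. By Lemma \ref{lem:curves}(2), $\nu^*\xi\neq0$ at $x$. So $\nu$ and $q$ are transverse, and the fibre is smooth.
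\end{proof}

Our families will be pull-backs of $\pi$ along moving maps from a curve. Let $\varphi\colon C\to E$ be a nonconstant morphism from a smooth projective curve, and consider the \'etale $G$-cover
\[
\wt C=\{(c,w)\in C\times E\mid 6w=\varphi(c)\}
\]
of $C$. We call $\varphi$ \emph{admissible} if $\wt C$ is connected and every morphism $\wt C\to F$ is constant. The identity of $E$ is admissible. So is every translate of an admissible morphism, since translating $\varphi$ does not change the isomorphism class of $\wt C$.

For admissible $\varphi$, put
\[
W_\varphi=C\times_{\varphi,\pi}W,\qquad B=C\times E,\qquad k=\C(B),
\]
and let $S$ be the generic fibre of $W_\varphi\to B$. It is a smooth del Pezzo surface of degree six over $k$. By Theorem \ref{thm:family}(3), its algebra $k_n$ is the ring of rational functions on the cover
\[
T_n=\wt T_n/G\to B,\qquad \wt T_n=(\wt C\times E)\times_{P_n}\cD_n .
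\]
Replacing the coordinate $x$ by $\mu_n$ gives an isomorphism
\begin{equation}\label{eq:Tn}
\wt T_n\simeq\wt C\times\Gamma_n .
\end{equation}
In particular, $T_n$ is smooth and connected, and $k_n$ is a field. In \eqref{eq:Tn}, the group $G$ acts on $\Gamma_n$ through its $n$-primary part.

The branch set of $\Gamma_n\to E$ is nonempty and $E[n]$-invariant. Let $\Sigma_n$ be its image under multiplication by $n$. As $2\mu_2=2x+z$ and $3\mu_3=3x+2z$, the branch curves of $T_2\to B$ and $T_3\to B$ are
\begin{equation}\label{eq:branch}
\Delta_2=\{2x+\varphi(c)\in\Sigma_2\},\qquad \Delta_3=\{3x+2\varphi(c)\in\Sigma_3\}.
\end{equation}

The next lemma is the reason for dividing by $G$.

\begin{lemma}\label{lem:nonzero}
If $\varphi$ is admissible, then $\Am(S_{k_n})\neq0$ for $n=2,3$.
\end{lemma}

\begin{proof}
Put $m=5-n$. Let $\rho\colon\Gamma_n\to F$ be $(-1)^n$ times the projection. It has degree $n$.

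Over $k_n$, the surface $S$ has a tautological Galois invariant class: a blow-down class if $n=2$, and a conic class if $n=3$. Suppose that $\Am(S_{k_n})=0$. By \eqref{eq:HS}, this class comes from a line bundle on $S_{k_n}$. Restrict it to the anticanonical curve of Theorem \ref{thm:family}(2), which is the generic fibre of $(F\times\wt T_n)/G\to T_n$. Extend the restriction to the smooth variety $(F\times\wt T_n)/G$, and pull it back. We obtain a line bundle $M$ on $F\times\wt C\times\Gamma_n$ with $\gamma^*M\simeq M$ for all $\gamma\in G$.

Let $R\subset F\times\Gamma_n$ be the graph of $\rho$, and put $M_0=\cO\bigl(R+(m-1)(\{o\}\times\Gamma_n)\bigr)$. By Theorem \ref{thm:family}(3), $M$ agrees with the pull-back of $M_0$ on the generic fibre of the projection to $\wt C\times\Gamma_n$. Hence, omitting pull-backs,
\[
M\simeq M_0\otimes N\qquad\text{for some }N\in\Pic(\wt C\times\Gamma_n).
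\]
For $c\in\wt C$, let $N_c$ be the restriction of $N$ to $\{c\}\times\Gamma_n$. The restriction of $M$ to $\{p\}\times\{c\}\times\Gamma_n$ is then $\rho^*\cO_F(p)\otimes N_c$.

Now take $\gamma\in G$ of order $m$, and put $p_0=\theta(\gamma)$. Since $m$ and $n$ are coprime, $\gamma$ acts trivially on $\Gamma_n$. Restricting $\gamma^*M\simeq M$ to $\{o\}\times\{c\}\times\Gamma_n$ gives
\[
\rho^*\cO_F(p_0)\otimes N_{\gamma c}\simeq\rho^*\cO_F(o)\otimes N_c .
\]
Apply the norm map $\Nm_\rho\colon\Pic\Gamma_n\to\Pic F$. The morphism $c\mapsto\Nm_\rho(N_c)$ from $\wt C$ to $\Pic F$ is constant, because $\varphi$ is admissible. We conclude that $\cO_F(p_0)^{\otimes n}\simeq\cO_F(o)^{\otimes n}$, that is, $np_0=0$. This is impossible, since $p_0$ has order $m$.
\end{proof}

We now show that the branch curves are stable birational invariants. For Theorem \ref{thm:B} we need this for products.

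For $i=1,\dots,g$, carry out the above construction for a pair of elliptic curves $E_i,F_i$, and let $\varphi_i\colon C_i\to E_i$ be admissible. Put
\[
V=\prod_i W_{\varphi_i},\qquad \mathbf B=\prod_i(C_i\times E_i).
\]
Let $\Delta_n(V)\subset\mathbf B$ be the union of the preimages of the curves $\Delta_n$ of the $g$ factors.

\begin{theorem}\label{thm:invariance}
Let $V$ and $V'$ arise in this way from admissible morphisms $\varphi_i,\varphi_i'\colon C_i\to E_i$. Every birational map $V\times\PP^r\dashrightarrow V'\times\PP^r$ lies over an automorphism $\sigma$ of $\mathbf B$, and
\[
\sigma(\Delta_n(V))=\Delta_n(V')\qquad\text{for } n=2,3 .
\]
\end{theorem}

\begin{proof}
The general fibres of both varieties over $\mathbf B$ are rational, and $\mathbf B$ embeds in an abelian variety. So the map descends to a birational map $\sigma$ of $\mathbf B$, and $\sigma$ is biregular.

Put $K=\C(\mathbf B)$. The generic fibre of $V\to\mathbf B$ is a product $V_K=S_1\times\dots\times S_g$ of del Pezzo surfaces over $K$. Let $K_{i,n}$ be the algebra of degree $n$ attached to $S_i$. It is obtained from the field $k_n$ of the $i$-th factor by adjoining the functions on the other factors of $\mathbf B$. So it is the function field of a smooth geometrically integral $k_n$-variety with a rational point, and $\Br k_n\to\Br K_{i,n}$ is injective. By Lemma \ref{lem:nonzero}, $S_i$ has nonzero Amitsur group over $K_{i,n}$. Then so does $V_K$, since it dominates $S_i$.

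Conversely, let $K'/K$ have degree $n$ and be isomorphic to no $K_{i,n}$. By Lemma \ref{lem:amitsur}, every $S_i$ has zero Amitsur group over $K'$. The geometric Picard group of $V_K$ is the direct sum of those of the $S_i$. So $\Am(V_{K'})=0$ by \eqref{eq:HS}.

Thus $K_{1,n},\dots,K_{g,n}$ are exactly the extensions of $K$ of degree $n$ over which $V_K$ has nonzero Amitsur group. This description depends only on the stable birational type of $V_K$. Hence $\sigma$ identifies these extensions with those of $V'$. Finally, $\Delta_n(V)$ is the union of the prime divisors of $\mathbf B$ that ramify in one of them.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety isogenous to a product of $g$ elliptic curves. There is a smooth projective morphism $f\colon X\to A$ with connected fibres of dimension $4g$ such that every fibre is stably birational to only finitely many other fibres.
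\end{theorem}

\begin{proof}
The statement is preserved under pull-back by an isogeny, so we may assume that $A=E_1\times\dots\times E_g$.

For each $i$, let $\varphi_i\colon C_i\to E_i$ be a double cover branched at two points, so that $C_i$ has genus two. It is surjective on fundamental groups, so $\wt C_i$ is connected. Choose an elliptic curve $F_i$ that is not an isogeny factor of the Jacobian of $\wt C_i$. Then $F_i$ is not isogenous to $E_i$, and $\varphi_i$ is admissible.

Let $\pi_i\colon W_i\to E_i$ be the smooth morphism of Lemma \ref{lem:smooth}, and let $X_i$ be its pull-back along
\[
C_i\times E_i\to E_i,\qquad (c,t)\mapsto\varphi_i(c)+2t .
\]
The composite of $X_i\to C_i\times E_i$ with the second projection is smooth, with fibre $W_{\varphi_i+2t}$ over $t$. Let $f\colon X=\prod_iX_i\to A$ be the product of these morphisms. It is smooth and projective, with connected fibres of dimension $4g$.

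Consider the fibre $X_t$ over $t=(t_1,\dots,t_g)$, and use the coordinates $y_i=x_i+t_i$ on its base $\mathbf B$. By \eqref{eq:branch},
\begin{align*}
\Delta_2(X_t)&=\bigcup_i\{2y_i+\varphi_i(c_i)\in\Sigma_{i,2}\},\\
\Delta_3(X_t)&=\bigcup_i\{3y_i+2\varphi_i(c_i)+t_i\in\Sigma_{i,3}\},
\end{align*}
where the $\Sigma_{i,n}\subset E_i$ are nonempty finite sets independent of $t$. The first divisor does not depend on $t$. By Lemma \ref{lem:finite}, its stabilizer $H$ in the automorphism group of $\mathbf B$ is finite.

Suppose that $X_s$ is stably birational to $X_t$. Theorem \ref{thm:invariance} gives $\sigma\in H$ with $\Delta_3(X_s)=\sigma(\Delta_3(X_t))$. So, for fixed $t$, there are finitely many possibilities for $\Delta_3(X_s)$. This divisor determines the finite sets $\Sigma_{i,3}-s_i$, and hence determines $s$ up to finitely many choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
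Take $g=1$ in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take the fourfold $W=W_{\mathrm{id}}$, which is smooth over $E$ by Lemma \ref{lem:smooth}. By Theorem \ref{thm:invariance}, birational automorphisms of $W\times\PP^r$ induce automorphisms of $E\times E$ that preserve
\[
\{2x+z\in\Sigma_2\}\cup\{3x+2z\in\Sigma_3\}.
\]
By Lemma \ref{lem:finite}, they act on $E\times E$ through a finite group.

Suppose that $W$ is stably birational to a variety of the form \eqref{eq:diagonal}. Absorbing a projective space into $Z$, we find that some $W\times\PP^r$ is birational to $(Z\times A)/G'$, with $G'$ acting on $A$ by translations. The action of $A$ on the second factor descends to the quotient. So $A$ acts birationally on $W\times\PP^r$, and there is an equivariant dominant rational map from $W\times\PP^r$ to $A/G'$. This map factors through $E\times E$, because the general fibre of $W\times\PP^r\to E\times E$ is rational. Hence $A$ acts on $A/G'$ through a finite group, which contradicts $\dim A>0$.
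\end{proof}

\end{document}
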